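\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\Leb}{\mathcal L^d}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}

\begin{document}

\title[Approximation with matrix sequences]{A short proof of the dimension bounds for Diophantine approximation with matrix sequences}
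\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A_n)$ be an exponentially expanding sequence of real $d\times d$ matrices. Hu, Huang, Li and Wu bounded the Hausdorff dimension of the set of $\bx$ for which $A_n\bx$ comes within $\psi(n)$ of a given point modulo one infinitely often. They also proved that this set has large intersections and that their bounds agree for diagonal matrices. We give a short, self-contained proof of the whole theorem. It uses no mass transference principle, energy estimate or reduced lattice basis. A single lattice point count controls both bounds, and the large intersection property follows from dominated convergence and a sequence of nested cubes. The same argument determines the dimension exactly. An example shows that it can be smaller than the upper bound, contrary to a conjecture of those authors.
\end{abstract}

\maketitle

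\section{Introduction}

Fix $d\ge1$. Let $\B$ be the open Euclidean unit ball of $\R^d$ and let $\Leb$ be Lebesgue measure. Given a sequence $\cA=(A_n)_{n\in\N}$ in $GL_d(\R)$, a function $\psi:\R^+\to\R^+$ and a point $\by\in[0,1)^d$, put
\[
W(\cA,\psi,\by):=\big\{\bx\in[0,1)^d:\ \dist(A_n\bx-\by,\Z^d)<\psi(n)\ \text{for infinitely many }n\in\N\big\}.
\]
Scalar matrices give the classical sets of inhomogeneous simultaneous approximation. For an integer matrix $A$, the choice $A_n=A^n$ gives the shrinking target sets of the corresponding toral endomorphism, and $A_n=A^n-I$ with $\by=\mathbf 0$ gives its recurrence sets. Hu, Huang, Li and Wu \cite{HHLW} estimated the Hausdorff dimension of $W(\cA,\psi,\by)$ for general expanding sequences. The aim of this paper is to prove their main theorem from first principles.

\subsection{The setting and main results}

Let $\sigma_{n,1}\le\dots\le\sigma_{n,d}$ be the singular values of $A_n$. Let $m_{n,1}\le\dots\le m_{n,d}$ be the successive minima of the lattice $\Lambda_n:=A_n^{-1}\Z^d$. Thus $m_{n,j}$ is the least $r$ for which $\Lambda_n$ has $j$ linearly independent vectors of length at most $r$. Write
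\[
\tau_n:=-\tfrac1n\log\psi(n),\qquad l_{n,j}:=\tfrac1n\log\sigma_{n,j},\qquad h_{n,j}:=-\tfrac1n\log m_{n,j}.
\]
With $a^+:=\max\{a,0\}$, the dimensional numbers of \cite{HHLW} are
\begin{align*}
\underline s_n(i)&:=\frac1{\tau_n+l_{n,i}}\sum_{j=1}^d\Big(l_{n,j}+(l_{n,i}-l_{n,j})^+-(l_{n,j}-\tau_n-l_{n,i})^+\Big),\\
\overline s_n(i)&:=\frac1{\tau_n+l_{n,i}}\sum_{j=1}^d\Big(l_{n,j}+(l_{n,i}-l_{n,j})^+-(h_{n,j}-\tau_n-l_{n,i})^+\Big),
\end{align*}
and
\[
\underline s(\cA,\psi):=\limsup_{n\to\infty}\min_{1\le i\le d}\underline s_n(i),\qquad
\overline s(\cA,\psi):=\limsup_{n\to\infty}\min_{1\le i\le d}\overline s_n(i).
\]
The large intersection classes $\cG^s([0,1)^d)$ are recalled in Section~\ref{sec:lip}.

\begin{thm}[{Hu, Huang, Li and Wu \cite[Theorem 1.1]{HHLW}}]\label{main}
Suppose that $0<\liminf_n l_{n,1}\le\limsup_n l_{n,d}<\infty$ and that $\psi$ is non-increasing. For every $\by\in[0,1)^d$, the set $W(\cA,\psi,\by)$ belongs to $\cG^{\underline s(\cA,\psi)}([0,1)^d)$ and
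\[
\underline s(\cA,\psi)\le\dimh W(\cA,\psi,\by)\le\overline s(\cA,\psi).
\]
The three numbers are equal when every $A_n$ is diagonal.
\end{thm}

Of the hypotheses, our proof uses only
\begin{equation}\label{hyp}
\liminf_{n\to\infty}l_{n,1}>0\qquad\text{and}\qquad\sup_{n\in\N}\psi(n)<\infty.
\end{equation}

The idea is as follows. The solutions of the $n$-th inequality form a $\Lambda_n$-periodic union of translates of the ellipsoid
\[
\cE_n:=\psi(n)A_n^{-1}\B,\qquad\text{with semi-axes}\quad r_{n,j}:=\psi(n)/\sigma_{n,j}.
\]
For $r>0$ define
\begin{equation}\label{MN}
M_n(r):=\#\big(\Lambda_n\cap2(\cE_n+r\B)\big),\qquad
N_n(r):=\frac{|\det A_n|}{M_n(r)}\prod_{j=1}^d\max\Big\{1,\frac{r_{n,j}}r\Big\}.
\end{equation}
There are about $|\det A_n|$ ellipsoids in the unit cube, and the product is roughly the number of $r$-balls needed to cover one of them. The count $M_n(r)$ measures how much the $r$-neighbourhoods of the ellipsoids overlap, and by periodicity this is the same around every ellipsoid. So about $N_n(r)$ balls of radius $r$ cover the union, and no such ball holds much more than a proportion $1/N_n(r)$ of its mass. These two facts give matching bounds on the dimension. Put
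\[
c_n(t):=\inf_{0<r\le1}r^tN_n(r),\qquad s(\cA,\psi):=\inf\Big\{t\in\R:\lim_{n\to\infty}c_n(t)=0\Big\}.
\]

\begin{thm}\label{exact}
Suppose that \eqref{hyp} holds. For every $\by\in[0,1)^d$, the set $W(\cA,\psi,\by)$ belongs to $\cG^{s(\cA,\psi)}([0,1)^d)$ and has Hausdorff dimension $s(\cA,\psi)$.
\end{thm}

Theorem~\ref{main} follows on inserting two elementary bounds for $M_n(r)$, one by singular values and one by successive minima.

It is conjectured in \cite[Section 1.1]{HHLW} that the dimension always equals $\overline s(\cA,\psi)$. This fails for the matrix of \cite[Example 1]{HHLW} once its last entry is made small.

\begin{example}\label{ex}
Let
\[
A=\begin{bmatrix}10&5&0\\5&5&0\\0&0&2\end{bmatrix},\qquad
l_1=\log\frac{15-5\sqrt5}2,\quad l_2=\log2,\quad l_3=\log\frac{15+5\sqrt5}2.
\]
Take $\cA=(A^n)_{n\in\N}$ and $\psi(n)=e^{-n\tau}$ with $0<\tau\le l_2-l_1$. Then for every $\by$,
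\[
\dimh W(\cA,\psi,\by)\le3-\frac{\tau}{\tau+l_2}<3-\frac{3\tau}{\tau+l_3}=\overline s(\cA,\psi).
\]
\end{example}

\subsection{Connection to earlier work}

\subsubsection{Matrix transformations of tori}
The dimension problem for powers of an integer matrix goes back to Hill and Velani \cite{HV}. Li, Liao, Velani and Zorin \cite{LLVZ} solved it for expanding matrices that are diagonalizable over $\Z$. Hu, Persson, Wu and Zhang \cite{HPWZ} obtained the lower bound $\underline s$, with large intersections, for powers of any expanding integer matrix. Successive minima were brought in by \cite{HHLW}. See \cite{HHL} for a recent survey.

The argument closest to ours is that of \cite{HPWZ}. We take from it the plan of spreading mass uniformly over the ellipsoids, checking equidistribution and bounding the mass of balls. The difference is that one count, $M_n(r)$, handles every radius at once and also gives the covering estimate. This removes the case distinctions by radius. It also removes the almost orthogonal lattice basis on which the upper bound of \cite{HHLW} rests. Counting overlaps by a difference set is a standard device in the geometry of numbers. Lattice counts also govern the results of Kim and Neckrasov \cite{KN} on the different problem of twisted approximation.

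\subsubsection{Mass transference and large intersections}
In \cite{HHLW} the lower bound comes from a new mass transference principle for rotated rectangles, in the line of \cite{BV,WW,LLVWZ}. Its proof needs a covering lemma, a continuity lemma for dimensional numbers and a proposition that locates the critical scales. It ends with an energy criterion of the type found by Persson and Reeve \cite{PR,P}, which builds on Falconer's theory of large intersections \cite{F}. The proof in \cite{HPWZ} also ends with such a criterion. He \cite{He} has given a general criterion in terms of Hausdorff content, which shortens many arguments of this kind.

We use none of these results. The critical scales are located by concavity, and the criteria are replaced by Lemma~\ref{criterion}. The statement of that lemma is essentially a special case of the criteria in \cite{PR,P,He}. Our point is that this case has a short direct proof. The proof combines dominated convergence with two classical devices: passing to maximal dyadic cubes, and the nested sets of Baire's theorem. We do not reprove the mass transference principles of \cite{HHLW}, which apply in more general spaces.

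\subsection{Organization}
Section~\ref{sec:prelim} proves the large intersection criterion and the bounds for $M_n(r)$. Theorem~\ref{exact} is proved in Section~\ref{sec:exact} and Theorem~\ref{main} in Section~\ref{sec:main}. Section~\ref{sec:ex} verifies Example~\ref{ex} and is not needed for either theorem.

\section{Preliminaries}\label{sec:prelim}

From now on \eqref{hyp} is assumed, so $r_{n,1}\to0$. Ignoring finitely many $n$, we may suppose that
\begin{equation}\label{standing}
\sigma_{n,1}\ge e^{\kappa n}\qquad\text{and}\qquad r_{n,d}\le\dots\le r_{n,1}<1
\end{equation}
for some $\kappa>0$. The notation $a\lesssim b$ means $a\le Cb$, with $C$ depending only on $d$ and $\sup_n\psi(n)$. We abbreviate the set and the three exponents to $W$, $s$, $\underline s$ and $\overline s$.

\subsection{Sets with large intersection}\label{sec:lip}

A \emph{cube} will mean a half-open dyadic subcube $Q$ of $[0,1)^d$, and $|Q|$ is its side length. For $E\subset[0,1)^d$, let $\cM^t_\infty(E)$ be the infimum of $\sum_{P\in\mathcal C}|P|^t$ over all covers $\mathcal C$ of $E$ by cubes. The class $\cG^a([0,1)^d)$ consists of the $G_\delta$ sets $E$ such that $\cM_\infty^t(E\cap D)=\cM^t_\infty(D)$ for every cube $D$ and every $0\le t<a$. A subset of $[0,1)^d$ of diameter $\delta>0$ is covered by $2^d$ cubes of side at most $2\delta$. Hence $\cM^t_\infty(E)>0$ implies $\dimh E\ge t$.

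\begin{lem}\label{criterion}
Let $0\le t\le d$. Let $E_n\subset\R^d$ be open sets, and let $\mu_n$ be absolutely continuous Borel measures with $\mu_n(\R^d\setminus E_n)=0$. Suppose that there is a constant $C$ such that, for every cube $Q$,
\[
\lim_{n\to\infty}\mu_n(Q)=|Q|^d\qquad\text{and}\qquad\sup_n\mu_n(Q)\le C|Q|^t.
\]
Then $\cM^t_\infty(D\cap\limsup_nE_n)=\cM_\infty^t(D)=|D|^t$ for every cube $D$.
\end{lem}

\begin{proof}
Clearly $\cM^t_\infty(D)\le|D|^t$. Let $\mathcal C$ be a family of cubes with $\sum_{P\in\mathcal C}|P|^t<|D|^t$. We must find a point of $D\cap\limsup_n E_n$ that $\mathcal C$ does not cover.

Call a cube $Q\subset D$ \emph{heavy} if
\[
w(Q):=\sum_{P\in\mathcal C,\ P\subset Q}|P|^t\ge|Q|^t,
\]
and \emph{free} if it is contained in no heavy cube. Then $D$ is free. Let $H$ be the union of the heavy cubes. A member of $\mathcal C$ that meets $D$ is a subcube of $D$, and so is heavy. It therefore suffices to find a point of $\limsup_nE_n$ in $D\setminus H$.

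Let $Q$ be free. Then $Q\cap H$ is the disjoint union of the maximal heavy cubes $R_1,R_2,\dots$ inside $Q$, and
\[
\sum_k|R_k|^t\le\sum_kw(R_k)\le w(Q)<|Q|^t.
\]
Since $|R_k|^{d-t}\le|Q|^{d-t}$, it follows that $\sum_k|R_k|^d<|Q|^d$. The bounds $\mu_n(R_k)\le C|R_k|^t$ are summable in $k$, so dominated convergence gives
\[
\mu_n(Q\setminus H)=\mu_n(Q)-\sum_k\mu_n(R_k)\longrightarrow|Q|^d-\sum_k|R_k|^d>0.
\]
As $\mu_n(\partial Q)=0$, for every large $n$ the open set $E_n\cap\operatorname{int}Q$ contains a point outside $H$. All subcubes of $D$ containing this point are free. Hence there are arbitrarily small free cubes whose closures lie in $E_n\cap Q$.

Starting from $Q_0=D$, we obtain integers $n_1<n_2<\cdots$ and free cubes $Q_k$ with $\overline{Q_k}\subset E_{n_k}\cap Q_{k-1}$ and $|Q_k|\to0$. By compactness the $Q_k$ have a common point, and it lies in $D\cap\limsup_nE_n$. It is not in $H$, because a heavy cube containing it would contain $Q_k$ for large $k$.
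\end{proof}

\subsection{Lattices}

Let $\cE$ be an ellipsoid with semi-axes $a_1,\dots,a_d$ and let $B$ be a ball of radius $r$. Enclosing both in boxes parallel to the axes of $\cE$ gives
\begin{equation}\label{vol}
\Leb(\cE+B)\lesssim\prod_{j=1}^d\max\{a_j,r\},\qquad\Leb(\cE\cap B)\lesssim\prod_{j=1}^d\min\{a_j,r\}.
\end{equation}

\begin{lem}\label{count}
For all $n$ and all $r>0$,
\[
\prod_{j=1}^d\max\{1,r/m_{n,j}\}\lesssim M_n(r)\lesssim\prod_{j=1}^d\max\{1,r\sigma_{n,j}\}.
\]
\end{lem}

\begin{proof}
Choose linearly independent $\bv_1,\dots,\bv_d\in\Lambda_n$ with $|\bv_j|\le m_{n,j}$. The vectors $\sum_jk_j\bv_j$ with integers $0\le k_j\le r/(dm_{n,j})$ are distinct and have length at most $r$. This gives the lower bound.

Applying $A_n$, we see that $M_n(r)$ is the number of integer points in $2\psi(n)\B+2rA_n\B$. The open balls of radius $1/2$ about these points are disjoint and lie in $(2\psi(n)+1)\B+2rA_n\B$. The upper bound now follows from \eqref{vol}.
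\end{proof}

\section{Proof of Theorem \ref{exact}}\label{sec:exact}

Put $\Delta_n:=|\det A_n|=\prod_j\sigma_{n,j}$, $F_n:=A_n^{-1}\by+\Lambda_n$ and $E_n:=F_n+\cE_n$. The sets $E_n$ are open and
\[
W=[0,1)^d\cap\limsup_{n\to\infty}E_n,
\]
so $W$ is a $G_\delta$ set. The \emph{cells} $\bp+A_n^{-1}[0,1)^d$, $\bp\in F_n$, partition $\R^d$. Each has volume $1/\Delta_n$ and diameter at most $\sqrt d/\sigma_{n,1}$. We move the mass of each cell onto the corresponding ellipsoid, and set
\[
\mu_n:=\frac1{\Delta_n\Leb(\cE_n)}\sum_{\bp\in F_n}\Leb|_{\bp+\cE_n}.
\]
The ellipsoids are allowed to overlap.

\begin{lem}\label{key}
Let $0<r\le1$.
\begin{itemize}
\item[(1)] For every cube $Q$ we have $\mu_n(Q)\to|Q|^d$ as $n\to\infty$.
\item[(2)] Every open ball of radius $r$ has $\mu_n$-measure $\lesssim1/N_n(r)$.
\item[(3)] The set $E_n\cap[0,1)^d$ can be covered by $\lesssim N_n(r)$ balls of radius $2r$.
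\end{itemize}
\end{lem}

\begin{proof}
(1) The cell and the ellipsoid at $\bp$ carry the same mass, and both lie within $\varepsilon_n:=(\sqrt d+\psi(n))/\sigma_{n,1}$ of $\bp$. If $\dist(\bp,\partial Q)>\varepsilon_n$, their contributions to $\Leb(Q)$ and $\mu_n(Q)$ are equal. Otherwise the contributions differ by at most the volume of the cell. Therefore
\[
|\mu_n(Q)-\Leb(Q)|\le\Leb\{\bx:\dist(\bx,\partial Q)\le2\varepsilon_n\}\longrightarrow0.
\]

(2) The set $K:=\cE_n+r\B$ is convex and symmetric. If $\bp+\cE_n$ meets the ball $\bx+r\B$, then $\bp\in\bx+K$. Any two such $\bp\in F_n$ differ by an element of $\Lambda_n\cap2K$, so there are at most $M_n(r)$ of them. By \eqref{vol},
\[
\mu_n(\bx+r\B)\lesssim\frac{M_n(r)}{\Delta_n}\prod_{j=1}^d\frac{\min\{r_{n,j},r\}}{r_{n,j}}=\frac1{N_n(r)}.
\]

(3) Take a maximal family of disjoint open balls of radius $r$ centred in $E_n\cap[0,1)^d$, and let $L$ be its size. The doubled balls cover $E_n\cap[0,1)^d$. A point $\bx$ of one of the $L$ balls lies in $\bp+K$ for some $\bp\in F_n$. Hence it lies in $\bq+3K$ for each of the $M_n(r)$ points $\bq\in\bp+(\Lambda_n\cap2K)$.

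Since $K\subset2\B$, all such $\bq$ satisfy $|\bq|\le\sqrt d+7$. Only $\lesssim\Delta_n$ points of $F_n$ satisfy this inequality, because their cells are disjoint and have diameter at most $\sqrt d$. Integrating over $\bx$ and using \eqref{vol}, we get
\[
L\,r^dM_n(r)\lesssim\Delta_n\Leb(3K)\lesssim\Delta_n\prod_{j=1}^d\max\{r_{n,j},r\}.
\]
This says that $L\lesssim N_n(r)$.
\end{proof}

Next we check that $0\le s\le d$. By \eqref{MN} and Lemma~\ref{count},
\begin{equation}\label{coarse}
N_n(r)\ge\Delta_n/M_n(r)\gtrsim\min\{\sigma_{n,1},1/r\}^d.
\end{equation}
So $c_n(t)\gtrsim1$ for $t\le0$. For $t>d$, letting $r\to0$ and using $M_n(r)\ge1$ gives $c_n(t)=0$. Note also that $c_n(t)$ is non-increasing in $t$.

\subsection{The lower bound in Theorem \ref{exact}}

Let $0\le t<s$. Along some subsequence, $c_n(t)\ge c>0$. A cube $Q$ is covered by boundedly many balls of radius $|Q|$, so along this subsequence Lemma~\ref{key}(2) gives
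\[
\mu_n(Q)\lesssim1/N_n(|Q|)\le c^{-1}|Q|^t.
\]
By Lemma~\ref{key}(1), we may apply Lemma~\ref{criterion} to the subsequence. Its limsup set within $[0,1)^d$ is contained in $W$, so $\cM^t_\infty(W\cap D)=\cM^t_\infty(D)=|D|^t$ for every cube $D$. Thus $W\in\cG^s([0,1)^d)$ and $\dimh W\ge s$.

\subsection{The upper bound in Theorem \ref{exact}}

We may assume that $s<d$. Let $s<t<d$, and choose $\rho_n\in(0,1]$ with $\rho_n^tN_n(\rho_n)\to0$. By \eqref{coarse}, $r^tN_n(r)\gtrsim1$ whenever $1/\sigma_{n,1}\le r\le1$. Hence $\rho_n<1/\sigma_{n,1}\le e^{-\kappa n}$ for all large $n$, and
\[
\sum_nN_n(\rho_n)\rho_n^{t+\varepsilon}<\infty\qquad\text{for every }\varepsilon>0.
\]
For each $m$, the balls given by Lemma~\ref{key}(3) with $r=\rho_n$ and $n\ge m$ cover $W$. So $\mathcal H^{t+\varepsilon}(W)=0$. Letting $\varepsilon\to0$ and $t\to s$ gives $\dimh W\le s$. \qed

\begin{rem}
In \cite{HHLW} the classes $\cG^a$ are defined with the generalized dyadic cubes of \cite{KRS} for the torus metric. These form nested Borel partitions, and a cube of generation $k$ lies between two balls of radii comparable to $b^k$, for a fixed $b<1$. The proofs above apply to them unchanged, with $|Q|:=\Leb(Q)^{1/d}$. Indeed, such a cube $Q$ is covered by boundedly many Euclidean balls of radius $|Q|$, and the cubes containing a point of $(0,1)^d$ shrink to that point. The inner balls of later generations miss the boundary of $Q$ in the torus, so this boundary has no Lebesgue density point and $\Leb(\partial Q)=0$. Finally, $[0,1)^d\setminus W$ is $\sigma$-compact, so $W$ is also a $G_\delta$ subset of the torus.
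\end{rem}

\section{Proof of Theorem \ref{main}}\label{sec:main}

The classes $\cG^a$ decrease as $a$ increases. By Theorem~\ref{exact}, it is enough to show that $\underline s\le s\le\overline s$, and that $\underline s=\overline s$ for diagonal matrices. Lemma~\ref{count} gives $\underline N_n(r)\lesssim N_n(r)\lesssim\overline N_n(r)$, where
\[
\underline N_n(r):=\prod_{j=1}^d\frac{\sigma_{n,j}\max\{1,r_{n,j}/r\}}{\max\{1,r\sigma_{n,j}\}},\qquad
\overline N_n(r):=\prod_{j=1}^d\frac{\sigma_{n,j}\max\{1,r_{n,j}/r\}}{\max\{1,r/m_{n,j}\}}.
\]
Since $r_{n,i}=e^{-n(\tau_n+l_{n,i})}$, the definitions of $\underline s_n(i)$ and $\overline s_n(i)$ say exactly that
\begin{equation}\label{identity}
\underline N_n(r_{n,i})=r_{n,i}^{-\underline s_n(i)},\qquad\overline N_n(r_{n,i})=r_{n,i}^{-\overline s_n(i)}.
\end{equation}

\subsection{The lower bound in Theorem \ref{main}}

We have $\underline s\le d$, because $\underline s_n(d)\le d\,l_{n,d}/(\tau_n+l_{n,d})$, where $l_{n,d}\ge\kappa$ and $\liminf_n\tau_n\ge0$. Let $t<\underline s$, and take one of the infinitely many $n$ with $\min_i\underline s_n(i)>t$. Put $u_i:=-\log r_{n,i}$, so that $0<u_1\le\dots\le u_d$. For $u\ge0$ let
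\[
f(u):=\log\big(e^{-tu}\underline N_n(e^{-u})\big)=-tu+\sum_{j=1}^d\min\{u,\log\sigma_{n,j}\}+\sum_{j=1}^d(u-u_j)^+.
\]
Then $f(0)=0$ by \eqref{standing}, and $f(u_i)>0$ for every $i$ by \eqref{identity}. On each of the intervals $[0,u_1],[u_1,u_2],\dots,[u_d,\infty)$ the last sum is affine, so $f$ is concave there. On the last interval $f$ is increasing, since its slope is eventually $d-t>0$. Therefore $f\ge0$ on $[0,\infty)$.

It follows that $c_n(t)\gtrsim1$ for infinitely many $n$. So $t\le s$, and hence $\underline s\le s$.

\subsection{The upper bound in Theorem \ref{main}}

Let $t>t'>\overline s$. For every large $n$ there is an index $i=i(n)$ with $\overline s_n(i)<t'$. By \eqref{identity},
\[
c_n(t)\lesssim r_{n,i}^t\,\overline N_n(r_{n,i})\le r_{n,1}^{\,t-t'}\longrightarrow0.
\]
So $s\le t$, and hence $s\le\overline s$.

\subsection{Diagonal matrices}

If $A_n$ is diagonal, then $\Lambda_n=\prod_j\sigma_{n,j}^{-1}\Z$ up to the order of the coordinates. Its successive minima are $\sigma_{n,d}^{-1}\le\dots\le\sigma_{n,1}^{-1}$. Thus $(h_{n,j})_j$ is a rearrangement of $(l_{n,j})_j$, and $\underline s_n(i)=\overline s_n(i)$ for every $i$. \qed

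\section{Proof of Example \ref{ex}}\label{sec:ex}

The matrix $A$ is symmetric, with eigenvalues $e^{l_1}=1.909\ldots$, $e^{l_2}=2$ and $e^{l_3}=13.09\ldots$, so $l_{n,j}=l_j$. Its upper block is five times a unimodular integer matrix. Hence $\Lambda_n=5^{-n}\Z^2\times2^{-n}\Z$ and $(h_{n,j})_j=(\log5,\log5,\log2)$. Since $\sum_jh_{n,j}=\sum_jl_j$,
\[
\overline s_n(i)=\frac1{\tau+l_i}\sum_{j=1}^3\Big(\min\{h_{n,j},\tau+l_i\}+(l_i-l_j)^+\Big).
\]
The condition $0<\tau\le l_2-l_1$ gives $e^\tau<1.06$ and $\tau+l_1\le\log2<\tau+l_2<\log5<\tau+l_3$. Therefore
\[
\overline s_n(1)=3,\qquad\overline s_n(2)=2+\frac{2l_2-l_1}{\tau+l_2}\ge3,\qquad\overline s_n(3)=\frac{3l_3}{\tau+l_3},
\]
and $\overline s=3-3\tau/(\tau+l_3)$.

The third coordinate of a point of $W$ lies in $W':=W((2^n)_n,\psi,y_3)\subset[0,1)$. By Theorem~\ref{main} with $d=1$, we have $\dimh W'=l_2/(\tau+l_2)$. Thus
\[
\dimh W\le\dimh\big([0,1)^2\times W'\big)\le2+\frac{l_2}{\tau+l_2}=3-\frac\tau{\tau+l_2}.
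\]
This is less than $\overline s$ exactly when $2\tau+3l_2<l_3$, which holds because $e^{2\tau+3l_2}<8\cdot1.06^2<9<e^{l_3}$. \qed

\end{document}
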